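\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}_{\mathcal H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tg}{\mathbf{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Ergodicity of rolling billiards]{Ergodicity and Controllability in Nonholonomic Billiards and a Sinai Theorem for the Rolling Ball}
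\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Bloch showed that a homogeneous ball which rolls without slipping and rebounds elastically from the walls of a compact table is recurrent. We prove that on every dispersing table with finite horizon it is Bernoulli. Once the speed and the vertical spin are fixed, the position, the direction and the orientation of the ball equidistribute jointly, for every radius and every spin. This is a case of a general theorem: a dispersing billiard which drives a compact group variable through a nonholonomic constraint is ergodic if and only if the constraint is controllable. No genericity or smallness is assumed. The corresponding statement is false for geodesic flows on closed hyperbolic surfaces, and it is the impacts that remove the exceptions. We also determine all hybrid-invariant differential forms of the rolling ball. On each level set they make up an algebra of dimension $18$, and it follows that the system has no invariant symplectic structure.
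\end{abstract}

\maketitle

\section{Introduction}

A point particle moving among convex scatterers is ergodic by the theorem of Sinai \cite{Sinai}, and is in fact Bernoulli \cite{GO}. A ball that rolls has three further configuration variables, its orientation, and these are tied to its path by a nonintegrable constraint. Clark and Bloch \cite{CB} set up the impact dynamics of such bodies, gave a test for the invariance of a differential form, and concluded that the rolling ball is recurrent on every compact table. Recurrence does not say how a trajectory is distributed, and a test for invariance does not say which forms pass it. We answer both questions for the ball on dispersing tables with finite horizon. There are three steps: (a) to show that the transport of the orientation along trajectories has no invariants which depend on the direction of motion, (b) to deduce a necessary and sufficient condition for ergodicity, and (c) to compute the algebra of invariant forms.

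The main result is (b). We consider a billiard particle which carries an element $g$ of a compact Lie group, driven by a law $\dot g=-(A(\dot x)+\Phi)g$. An obvious necessary condition for ergodicity is controllability: by steering the particle at will, it must be possible to come close to every $g$. Theorem \ref{thm:ergodic} states that this condition is also sufficient, and that for semisimple groups it implies the Bernoulli property. Thus a bracket computation decides the statistical behavior of the uncontrolled system. For the ball, the speed and the vertical spin are the only measurable first integrals (Theorem \ref{thm:ball}).

We know of no published ergodicity theorem that includes the orientation of a rolling body with impacts. The knife-edge billiard in a disk is integrable \cite{BHCB}. The no-slip billiard, which has a different impact law, has linearly stable periodic orbits even on dispersing tables \cite{Woj,CFZ}. Recent ergodicity theorems for triangles and for nonpositively curved surfaces \cite{OAI,RRW} concern the motion of a point. For compact extensions of smooth hyperbolic systems, Brin \cite{Brin} gave a criterion in terms of stable and unstable holonomies, and ergodicity is generic \cite{BW}. These results do not decide a given extension. That problem is delicate, as the frame flow shows \cite{CLMS,CL}, and controllability is not the answer (Example \ref{ex:hyperbolic}).

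Step (a) is the rigidity result, Theorem \ref{thm:rigid}. Its closest predecessor is Paternain's work on transparent connections over closed negatively curved surfaces \cite{Pat}. There, following Guillemin and Kazhdan \cite{GK}, invariant sections are shown to be polynomials in the velocity, and nonconstant polynomials do occur. Using such a degree bound together with an algebraic obstruction to prove ergodicity is the strategy of \cite{CLMS,CL}. Billiards present two difficulties. The flow has singularities, so the usual Liv\v{s}ic regularity theory \cite{Liv} is not available. Moreover the table is flat, and the positivity in the energy identity is confined to the wall, where it cannot absorb the curvature of $A$. We meet the first difficulty with an estimate of bounded variation and the second with a compactness argument and a vanishing lemma. The latter adapts the holomorphic integrating factors of \cite{SU} and the device, from \cite{PSU}, of adding a large scalar curvature. The favorable sign at a convex reflecting obstacle was used for the broken ray transform in \cite{Eskin,IS}. In return for these difficulties, the reflection law excludes every nonconstant polynomial.

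Step (c) addresses the problem which motivated \cite{CB}, that of describing the algebra $\sA$ of hybrid-invariant forms. Theorem \ref{thm:forms} gives an explicit basis. One consequence is that the rolling ball billiard, although volume-preserving, is not Hamiltonian for any hybrid-invariant symplectic form.

\begin{example}[A square table with posts]\label{ex:square}
Suppose that the center of a homogeneous ball is confined to the square $[-1,1]^2$, from which we remove the disk of radius $0.5$ about the origin and the disks of radius $0.8$ about the four corners. The center moves like a point billiard. The orientation is a product of noncommuting rotations, one for each flight, and their angles need not be small. By Theorem \ref{thm:ball}, for almost every initial condition the direction of motion and the orientation become uniformly distributed, independently of each other and of the position.
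\end{example}

\begin{example}[Controllable but not ergodic]\label{ex:hyperbolic}
Let a particle follow the geodesics of a closed hyperbolic surface, and let it carry a unit vector which is constrained to be parallel along its path. The geodesic flow is Bernoulli. The constraint is controllable, since a small loop turns the vector by the enclosed area. Nevertheless the angle between the vector and the velocity is conserved. Many nonabelian examples of this kind are constructed in \cite{Pat}.
\end{example}

Section \ref{sec:prelim} collects the facts about dispersing billiards that we use, and Section \ref{sec:rolling} introduces the rolling systems. Section \ref{sec:reg} proves that measurable invariant sections are Lipschitz, and Section \ref{sec:rigid} that they do not depend on the velocity. Ergodicity is treated in Section \ref{sec:ergodic} and invariant forms in Section \ref{sec:forms}. Section \ref{sec:examples} applies the results to the ball, and Section \ref{sec:future} lists what remains open.

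\section{Preliminaries}\label{sec:prelim}

\subsection{Dispersing billiards}
Let $\T^2$ be a flat torus. We pass freely between $\T^2$ and its universal cover.

\begin{definition}\label{def:table}
A \emph{dispersing table} is a set $E=\T^2\setminus\mathcal O$, where $\mathcal O$ is open and
\begin{enumerate}
\item[(T.1)] the lift of $\mathcal O$ to $\R^2$ is a locally finite union of bounded convex sets, with disjoint closures and smooth boundaries of curvature $\kappa>0$;
\item[(T.2)] every straight line meets $\mathcal O$ (finite horizon).
\end{enumerate}
\end{definition}

By compactness there is an $L$ such that every segment of length $L$ meets $\mathcal O$. Free flights have length at least some $\tau_{\min}>0$, so there are no Zeno trajectories. Put
\[
M=E\times S^1,\quad v=(\cos\theta,\sin\theta),\quad v^\perp=(-\sin\theta,\cos\theta),\quad X=v\cdot\nabla,\quad Y=v^\perp\cdot\nabla .
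\]
On $\partial E$, let $\nn$ be the unit normal pointing out of $E$, and let $\tg=\nn^\perp=(\cos\psi,\sin\psi)$. The derivative of $\psi$ in the direction $\tg$ is $-\kappa$. The reflection at the wall is $R:\theta\mapsto2\psi-\theta$, and the unit speed billiard flow on $M$ is denoted by $\phi_t$.

Let $\Sigma=\partial E\times[-\pi/2,\pi/2]$ be the space of post-impact states with its usual coordinates $(r,\varphi)$, let $T$ be the collision map, and let $d\mu=\cos\varphi\,dr\,d\varphi$. Write $\cS_0=\{\varphi=\pm\pi/2\}$ and $\cS_{\pm n}=\bigcup_{j=0}^nT^{\mp j}\cS_0$. A smooth curve in $\Sigma$ is \emph{unstable} if $d\varphi/dr\in[\kappa_{\min},\kappa_{\max}+\tau_{\min}^{-1}]$, and \emph{stable} if $-d\varphi/dr$ lies in that interval. We use the following standard facts \cite[Chapters 4--6]{CM}. Each has a time-reversed version, with the same constants $c>0$ and $\Lambda>1$.
\begin{enumerate}
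\item[(B.1)] $T^n:\Sigma\setminus\cS_n\to\Sigma\setminus\cS_{-n}$ is a diffeomorphism preserving $\mu$. The set $\cS_n$ is compact, and consists of $\cS_0$ and finitely many stable curves of finite length.
\item[(B.2)] Where it is smooth, $T^n$ maps unstable curves to unstable curves. Along them it expands $\cos\varphi\,|dr|$ by at least $\Lambda^n$, and Euclidean length by at least $c\Lambda^n$.
\item[(B.3)] Almost every $z$ lies on an unstable curve $W^u(z)$ on which all $T^{-n}$, $n\geq0$, are smooth, with unstable images. It extends on both sides of $z$ to a length $r^u(z)$, where
\[
r^u(z)\geq c\inf_{n\geq0}\Lambda^n\operatorname{dist}(T^{-n}z,\cS_1\cup\cS_{-1}).
\]
The time-reversed objects are $W^s(z)$ and $r^s(z)$.
\item[(B.4)] (Absolute continuity.) If $Z\subset\Sigma$ has full measure, then $W^u(z)\cap W^s(z')\subset Z$ for almost every pair $(z,z')$.
\item[(B.5)] $T$ is ergodic, and $\phi_t$ is Bernoulli for each $t\neq0$ \cite{Sinai,GO}.
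\end{enumerate}

\subsection{Transport along trajectories}
A \emph{unitary pair} $(A,\Phi)$ consists of a one-form $A=A_1dx_1+A_2dx_2$ and a function $\Phi$ on $E$, where $A_1,A_2,\Phi$ are Lipschitz and take values in the skew-Hermitian $n\times n$ matrices. We extend them to $\T^2$ with the same properties. For $z\in M$, let $U_t(z)\in\mathrm U(n)$ solve
\[
\dot U_t=-\big(A(\dot x)+\Phi(x)\big)U_t,\qquad U_0=\mathrm{Id},
\]
along the billiard trajectory of $z$. Let $U(p,p')$ be the solution of the same equation at the end of the unit speed segment from $p$ to $p'$. Parametrizing the segment by $[0,1]$ shows that
\begin{equation}\label{eq:lip}
(p,p')\mapsto U(p,p')\ \text{ is Lipschitz on }\{|p-p'|\leq 2L\}.
\end{equation}

\begin{definition}
An \emph{invariant section} is a measurable map $f:M\to\C^n$ such that, for each $t$, we have $f(\phi_tz)=U_t(z)f(z)$ for almost every $z$.
\end{definition}

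By (B.5), an invariant section has constant norm. Its complex conjugate is an invariant section for the pair $(\bar A,\bar\Phi)$. Below, $C$ and $c$ denote positive constants which depend only on the table and the pair.

\section{Rolling billiards}\label{sec:rolling}

Let $G$ be a compact connected matrix Lie group with Lie algebra $\mathfrak g$.

\begin{definition}\label{def:rolling}
Let $A$ and $\Phi$ be a one-form and a function on a dispersing table $E$, both Lipschitz and $\mathfrak g$-valued. The associated \emph{rolling billiard} $\mathcal H$ is the hybrid system on $N=M\times G$ given by
\begin{equation}\label{eq:system}
\begin{cases}
\dot x=v,\quad\dot\theta=0,\quad\dot g=-\big(A(v)+\Phi\big)g,&x\notin\partial E,\\
\Delta(x,\theta,g)=(x,R\theta,g),&x\in\partial E.
\end{cases}
\end{equation}
Its vector field is denoted by $\cX$ and its flow by $\Psi_t$.
\end{definition}

The flow preserves the product of $dx\,d\theta$ with Haar measure, and all ergodic statements refer to this measure.

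\subsection{Mechanical origin}
We use the elastic nonholonomic impact law of \cite[Section 3]{CB}. For a constraint distribution $\mathcal D$, it is the reflection of $\mathcal D$ across the subspace of velocities tangent to the wall, orthogonal with respect to the kinetic energy.

\begin{proposition}\label{prop:ball}
Consider a homogeneous ball of radius $\rho$ which rolls without slipping, with center $x\in E$ and orientation $g\in\SO(3)$. The speed $|\dot x|$ and the vertical component $\sigma$ of the angular velocity are conserved. At unit speed, the motion is the rolling billiard with
\begin{equation}\label{eq:ballpair}
A(v)=-\rho^{-1}\,\widehat{e_3\times v},\qquad\Phi=-\sigma\,\hat e_3 ,
\end{equation}
where $\hat a\,b=a\times b$.
\end{proposition}

\begin{proof}
Take unit mass and moment of inertia $I$, and write $\dot gg^{-1}=\hat\omega$. The constraint is $\omega=\rho^{-1}e_3\times\dot x+\sigma e_3$. If $\lambda$ is the horizontal reaction force, then $\ddot x=\lambda$ and $I\dot\omega=-\rho\,e_3\times\lambda$. Hence $\dot\sigma=0$ and $(I/\rho+\rho)\,e_3\times\lambda=0$, so that $\lambda=0$. On $\mathcal D$ the kinetic energy is $\frac12(1+I/\rho^2)|\dot x|^2+\frac12I\sigma^2$. An impact therefore reflects $\dot x$ specularly and leaves $\sigma$ unchanged.
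\end{proof}

Other positive speeds are reduced to unit speed by rescaling time.

\begin{remark}
Every rolling billiard with $A$ smooth and $\Phi=0$ is an energy level of a nonholonomic impact system. Take the Lagrangian $\frac12|\dot x|^2+\frac12|\dot gg^{-1}+A(\dot x)|^2$, with an $\mathrm{Ad}$-invariant norm on $\mathfrak g$, and the constraint $\dot gg^{-1}+A(\dot x)=0$. Horizontal lifts of straight lines are geodesics, so they solve the Lagrange--d'Alembert equations, and the impacts are specular.
\end{remark}

\subsection{Controllability}
A piecewise $C^1$ curve $(x(t),g(t))$ in $E\times G$ is \emph{admissible} if
\[
\dot g=-\big(A(\dot x)+s(t)\Phi(x)\big)g
\]
for some piecewise continuous real function $s$. Admissible curves can be concatenated, reversed, and translated on the right by $G$. Fix $x_0\in E$. The elements $g$ for which $(x_0,g)$ can be reached from $(x_0,e)$ therefore form a group. Let $H$ be its closure.

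\begin{definition}
The rolling billiard is \emph{controllable} if $H=G$.
\end{definition}

By the Chow--Rashevskii theorem, this holds whenever the admissible vector fields are smooth and bracket generating over some disk in $E$.

\section{Regularity of invariant sections}\label{sec:reg}

Fix a unitary pair and an invariant section $f$ with $|f|=1$. The billiard flow is a special flow over $T$. By Fubini's theorem there is a measurable $F:\Sigma\to\C^n$, with $|F|=1$, such that $f(\phi_tz)=U_t(z)F(z)$ for almost every $z\in\Sigma$ and almost every $t$. It satisfies
\begin{equation}\label{eq:coh}
F(Tz)=\mathcal U(z)F(z)\quad\text{almost everywhere,}
\end{equation}
where $\mathcal U(z)$ is the transport along the flight from $z$ to $Tz$. We first study $F$, starting with the classical argument of Hopf and Liv\v{s}ic.

\begin{lemma}\label{lem:hopf}
There is a set $Z\subset\Sigma$ of full measure with the following property. If $z,z'\in Z$ are the ends of an arc $\gamma$ in one of the curves $W^s$ or $W^u$, then $|F(z)-F(z')|\leq C\operatorname{length}(\gamma)$.
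\end{lemma}

\begin{proof}
By Lusin's theorem, $F$ is continuous on a compact set $K$ which carries more than half of the measure. Let $Z$ consist of the points along whose orbit \eqref{eq:coh} holds, and whose forward and backward orbits both visit $K$ with frequency greater than $1/2$. It has full measure by (B.5).

Suppose that $\gamma$ is stable, and put $\mathcal U_k(z)=\mathcal U(T^{k-1}z)\cdots\mathcal U(z)$. Since the factors are unitary, \eqref{eq:lip} and (B.2) give
\[
|\mathcal U_k(z)-\mathcal U_k(z')|\leq C\sum_{j=0}^k\operatorname{length}(T^j\gamma)\leq C\operatorname{length}(\gamma).
\]
Thus $|F(z)-F(z')|\leq C\operatorname{length}(\gamma)+|F(T^kz)-F(T^kz')|$. Both $T^kz$ and $T^kz'$ lie in $K$ for infinitely many $k$, and along these $k$ the last term tends to zero. For unstable arcs, use $T^{-1}$.
\end{proof}

The curves $W^s$ and $W^u$ can be arbitrarily short, so the lemma does not immediately compare neighboring points. As in Sinai's proof of ergodicity, the remedy is to count the short curves.

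\begin{proposition}\label{prop:F}
$F$ agrees almost everywhere with a Lipschitz function.
\end{proposition}

\begin{proof}
\emph{Step 1: short curves.} Stable and unstable curves are uniformly transverse. Hence there is a $C_0$ with the following property: if $|z-z'|\leq\delta$ and $r^u(z),r^s(z')\geq C_0\delta$, then $W^u(z)$ and $W^s(z')$ meet within arc length $C_0\delta$ of both points. Let $\mathcal B_\delta=\{\min(r^u,r^s)<C_0\delta\}$. By (B.4) and Lemma \ref{lem:hopf},
\begin{equation}\label{eq:good}
|F(z)-F(z')|\leq C\delta\quad\text{for almost all }z,z'\notin\mathcal B_\delta\text{ with }|z-z'|\leq\delta .
\end{equation}
By (B.3), for each $z\in\mathcal B_\delta$ there is a $j\in\mathbb Z$ such that $T^jz$ is within $C\Lambda^{-|j|}\delta$ of $\cS_1\cup\cS_{-1}$. For a given $j$, this condition defines a set of measure at most $C\Lambda^{-|j|}\delta$, by (B.1). If a compact set $K$ misses $\cS_{k+1}\cup\cS_{-k-1}$ and $\delta$ is small, then no $j$ with $|j|\leq k$ can occur for $z\in K$. Therefore
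\begin{equation}\label{eq:bad}
\mu(\mathcal B_\delta)\leq C\delta,\qquad\limsup_{\delta\to0}\,\delta^{-1}\mu(\mathcal B_\delta\cap K)\leq C\Lambda^{-k}.
\end{equation}

\emph{Step 2: bounded variation.} Let $F_\delta$ be a mollification of $F$ at scale $\delta$, so that
\[
|\nabla F_\delta(z)|\leq C\delta^{-3}\int_{|z'-z|\leq\delta}|F(z')-F(z)|\,dz' .
\]
Let $\mathcal V$ be open, and let $K\subset\operatorname{int}\Sigma$ be a compact neighborhood of its closure. Use \eqref{eq:good} where it applies, and $|F|=1$ elsewhere. For small $\delta$ this gives
\[
\int_{\mathcal V}|\nabla F_\delta|\,d\mu\leq C\mu(\mathcal V)+C\delta^{-1}\mu(\mathcal B_\delta\cap K).
\]
By \eqref{eq:bad}, $F$ has locally bounded variation in $\operatorname{int}\Sigma$, and the measure $\nu=\cos\varphi\,|DF|$ has finite total mass. Also $\nu(\mathcal V)\leq C\mu(\mathcal V)+C\Lambda^{-k}$ whenever the closure of $\mathcal V$ misses $\cS_{k+1}\cup\cS_{-k-1}$. Let $\cS_\infty=\bigcup_{k\in\mathbb Z}\cS_k$. Applying this bound to small neighborhoods of a compact set disjoint from $\cS_\infty$, and letting $k\to\infty$, we obtain
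\begin{equation}\label{eq:ac}
\nu\leq C\mu\quad\text{on }\Sigma\setminus\cS_\infty .
\end{equation}

\emph{Step 3: there are no jumps.} Let $\Gamma\subset\operatorname{int}\Sigma$ be a compact stable curve. By \cite[Theorem 3.77]{AFP}, the one-sided traces $F^\pm$ exist at almost every point of $\Gamma$, and
\[
\nu(\Gamma)=\int_\Gamma|F^+-F^-|\cos\varphi\,d\mathcal H^1 .
\]
Since $\cS_{-k}\setminus\cS_0$ consists of finitely many unstable curves, $\Gamma\cap\cS_{-k}$ is finite. Near every other point of $\Gamma$, the map $T^{-k}$ is a diffeomorphism, and by \eqref{eq:coh} the function $F\circ T^{-k}$ is $F$ times a continuous unitary matrix. So $|F^+-F^-|$ is the same at corresponding points of $\Gamma$ and $T^{-k}\Gamma$. On stable curves $d\mathcal H^1$ is comparable to $|dr|$, and (B.2) yields
\[
\nu\big(T^{-k}(\Gamma\setminus\cS_{-k})\big)\geq c\Lambda^k\nu(\Gamma).
\]
As $\nu$ is finite, $\nu(\Gamma)=0$. The same argument with $T^k$ applies to unstable curves. Hence $\nu(\cS_\infty\setminus\cS_0)=0$, and \eqref{eq:ac} holds on all of $\operatorname{int}\Sigma$. This says that $|DF|\leq C\,dr\,d\varphi$.
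\end{proof}

We now return to the flow, where we must check that nothing blows up along grazing rays.

\begin{theorem}\label{thm:lip}
Every invariant section agrees almost everywhere with a Lipschitz map $f:M\to\C^n$, which satisfies
\begin{equation}\label{eq:transport}
Xf+\big(A(v)+\Phi\big)f=0\ \text{ a.e. in }M,\qquad f(x,R\theta)=f(x,\theta)\ \text{ for }x\in\partial E.
\end{equation}
\end{theorem}

\begin{proof}
For $x\in\operatorname{int}E$, let $x_\pm=x\pm\tau_\pm v$ be the first points of $\partial E$ on the forward and backward rays. Almost everywhere,
\begin{equation}\label{eq:two}
f(x,\theta)=U(x_-,x)F(x_-,\theta)=U(x,x_+)^{-1}F(x_+,R\theta),
\end{equation}
where post-impact states are now labeled by their direction. The first formula is Lipschitz near $(x,\theta)$ if the line is transverse to $\partial E$ at $x_-$, and the second if it is transverse at $x_+$. So $f$ has a representative which is locally Lipschitz away from the states on flights that are tangent at both ends. Such states fill finitely many segments in the three-dimensional manifold $M$.

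Suppose that both ends are transverse and that $f$ is differentiable at $(x,\theta)$. Rotate the line about $x_-$, keeping $\tau_-$ fixed. This moves $(x,\theta)$ with velocity $\partial_\theta+\tau_-Y$. The first formula in \eqref{eq:two}, together with \eqref{eq:lip} and Proposition \ref{prop:F}, gives $|(\partial_\theta+\tau_-Y)f|\leq C$. Rotating about $x_+$ gives $|(\partial_\theta-\tau_+Y)f|\leq C$. Since $\tau_{\min}\leq\tau_-+\tau_+\leq L$, both $Yf$ and $\partial_\theta f$ are bounded by $C$. The formulas also give the first equation in \eqref{eq:transport}, which bounds $Xf$.

Almost every coordinate line misses the exceptional segments. Hence $f\in W^{1,\infty}(M)$, and $f$ is Lipschitz up to the boundary. Letting $x$ tend to $x_\pm$ in \eqref{eq:two} gives the boundary condition.
\end{proof}

\section{Rigidity of invariant sections}\label{sec:rigid}

\subsection{The energy identity}
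Write $\zeta=e^{i\theta}$, and expand functions as $w=\sum_kw_k(x)\zeta^k$. We call $w_k$ the $k$th \emph{mode}. Hermitian products are linear in the first slot. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm with respect to $dx\,d\theta/2\pi$, and add the subscript $\partial$ for those on $\partial E\times S^1$. Set
\[
D_j=\partial_j+A_j,\quad\eta_\pm=\tfrac12(D_1\mp iD_2),\quad D_\perp=v^\perp\cdot D,\quad D_\tg=\tg\cdot D,
\]
\[
P=v\cdot D+\Phi=\zeta\eta_++\Phi+\zeta^{-1}\eta_-,\qquad B=-iD_\perp=\zeta\eta_+-\zeta^{-1}\eta_- .
\]
The commutator $\Theta=[P,D_\perp]=[D_1,D_2]-[D_\perp,\Phi]$ is multiplication by a bounded matrix. The following identity is of the type introduced in \cite{GK}.

\begin{lemma}\label{lem:energy}
Let $w\in L^2(S^1;H^1(E))$ have boundary values in $L^2(S^1;H^1(\partial E))$. Then
\begin{equation}\label{eq:energy}
2\Re(Pw,Bw)=\Im(w,\Theta w)-\Im(w,D_\tg w)_\partial+\Im\big((v^\perp\cdot\nn)w,\Phi w\big)_\partial .
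\end{equation}
For $w\in L^2(S^1;H^1(\T^2))$, the same identity holds on $\T^2\times S^1$ without boundary terms.
\end{lemma}

\begin{proof}
Fix $\theta$, and let $w$ be smooth. Since $A$ and $\Phi$ are skew-Hermitian, almost everywhere
\[
X\Im\langle w,D_\perp w\rangle-Y\Im\langle w,Pw\rangle=2\Im\langle Pw,D_\perp w\rangle+\Im\langle w,\Theta w\rangle .
\]
Integrate over $E$, and use $(v\cdot\nn)v^\perp-(v^\perp\cdot\nn)v=\tg$ and $\Re\langle Pw,Bw\rangle=-\Im\langle Pw,D_\perp w\rangle$. All terms of the resulting identity are continuous on $H^1(E)$, if the tangential term is read as a pairing of $H^{1/2}(\partial E)$ with $H^{-1/2}(\partial E)$. So it extends by density, and it remains to integrate in $\theta$.
\end{proof}

We will apply this to functions whose modes vanish below some index $m$. For such $w$, let $p$ be the part of $Pw$ in the modes $m-1$ and $m$. Then
\[
p_{m-1}=\eta_-w_m=-(Bw)_{m-1},\qquad p_m=\eta_-w_{m+1}+\Phi w_m=-(Bw)_m+\Phi w_m,
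\]
and therefore
\begin{equation}\label{eq:edge}
(p,Bw)=-\|p\|^2+(p,\Phi w).
\end{equation}
If instead the modes vanish above $-m$, and $p$ is the part of $Pw$ in the modes $-m+1$ and $-m$, then \eqref{eq:edge} holds with the sign of the right side reversed.

\subsection{A vanishing lemma}
The curvature term in \eqref{eq:energy} has no sign. The next lemma will let us give it one.

\begin{lemma}\label{lem:factor}
There are smooth functions $q:\T^2\to\R$ and $h:\T^2\times S^1\to\C$ such that $h_k=0$ for $k>0$, and
\[
\nabla^2q\leq-1\ \text{ on }E,\qquad Xh=-iYq\ \text{ on }M.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ on $\T^2$ which is positive on $\mathcal O$ and zero on $E$, and put
\[
\ell(x,\theta)=\int_0^\infty\exp\Big(-\int_0^s\chi(x-s'v)\,ds'\Big)\,ds .
\]
By (T.2), the integrand and each of its derivatives decay exponentially in $s$. So $\ell$ is smooth, and differentiation gives $X\ell=1-\chi\ell$. In particular $X(x-\ell v)=0$ on $M$.

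There is a smooth function of mean zero on $\T^2$ which equals $-3$ on $E$. Approximating it and inverting the Laplacian, we find a trigonometric polynomial $q^*=\Re\sum_\xi c_\xi e^{i\xi\cdot x}$ with $\nabla^2q^*\leq-2$ on $E$. For each of its frequencies $\xi$, let $b_\xi(\theta)\geq0$ be smooth with mean one, and supported near a direction orthogonal to $\xi$. Then
\[
u=\Re\sum_\xi c_\xi\,e^{i\xi\cdot(x-\ell v)}\,b_\xi(\theta)
\]
satisfies $Xu=0$ on $M$. As the supports shrink, $\xi\cdot v$ tends to zero on them, and $u_0\to q^*$ in $C^2(\T^2)$. Fix the supports so that $q=u_0$ has $\nabla^2q\leq-1$ on $E$, and define
\[
h=u_0+2\sum_{k\geq1}u_{-2k}\,\zeta^{-2k}.
\]
Write $X=\zeta\partial+\zeta^{-1}\bar\partial$, where $\partial=\frac12(\partial_1-i\partial_2)$. On $E$ we have $\partial u_{k-1}+\bar\partial u_{k+1}=0$ for all $k$. Hence $Xh=\zeta\partial q-\zeta^{-1}\bar\partial q=-iYq$ on $M$.
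\end{proof}

\begin{proposition}\label{prop:vanish}
Let $w\in L^2(\T^2\times S^1;\C^n)$ vanish outside $M$. Suppose that
\begin{equation}\label{eq:hol}
w_k=0\ \text{ for }k<0,\qquad(Pw)_k=0\ \text{ for }k\geq1,
\end{equation}
as distributions on $\T^2$. Then $w=0$.
\end{proposition}

\begin{proof}
We first show that, for any unitary pair, \eqref{eq:hol} implies
\begin{equation}\label{eq:apriori}
\Im(w,\Theta w)\leq\tfrac12\|\Phi\|_\infty^2\|w\|^2 .
\end{equation}
Let $J_\varepsilon$ be mollification in $x$ and let $w^\varepsilon=J_\varepsilon w$. Write $Pw^\varepsilon=p+e$, where $p$ has the modes $-1,0$ and $e$ has the positive modes. By \eqref{eq:hol}, $e$ is the positive part of $[A(v)+\Phi,J_\varepsilon]w$. As the coefficients are Lipschitz, $\|e\|\leq C\varepsilon\|w\|$. Also $\varepsilon\|Bw^\varepsilon\|\to0$, because $w\in L^2$. Lemma \ref{lem:energy} on the torus and \eqref{eq:edge} give
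\[
\Im(w^\varepsilon,\Theta w^\varepsilon)=-2\|p\|^2+2\Re(p,\Phi w^\varepsilon)+o(1)\leq\tfrac12\|\Phi\|_\infty^2\|w\|^2+o(1),
\]
which proves \eqref{eq:apriori}.

Take $q$ and $h$ from Lemma \ref{lem:factor}, and let $a$ be the real one-form with $a(v)=-Yq$. For $s>0$ consider the unitary pair $(A+isa,\Phi)$. Its operators are
\[
P^s=P+is\,a(v),\qquad\Theta^s=\Theta+is\nabla^2q .
\]
Since $Xh=ia(v)$ on $M$ and $w$ vanishes elsewhere,
\[
P^s(e^{-sh}w)=e^{-sh}Pw .
\]
Neither factor on the right has positive modes, so the product has none. Let $w^s$ be the part of $e^{-sh}w$ in the modes $k\geq0$. For $k\geq1$, the $k$th mode of $P^sw^s$ equals that of $P^s(e^{-sh}w)$. Thus $w^s$ satisfies \eqref{eq:hol} for $P^s$, and it vanishes outside $M$. By \eqref{eq:apriori} and $\nabla^2q\leq-1$ on $E$,
\[
(s-\|\Theta\|_\infty)\|w^s\|^2\leq\Im(w^s,\Theta^sw^s)\leq\tfrac12\|\Phi\|_\infty^2\|w^s\|^2 .
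\]
So $w^s=0$ for large $s$. Then $e^{-sh}w$ has only negative modes, and so does $w=e^{sh}(e^{-sh}w)$. Together with \eqref{eq:hol}, this forces $w=0$.
\end{proof}

\subsection{Finite degree}
We need a compactness property of integration along flights.

\begin{lemma}\label{lem:compact}
For $p=\zeta^{-1}p_{-1}(x)+p_0(x)$, define
\[
\mathcal Kp(x,\theta)=\int_0^{\tau_-}U(x-sv,x)\,p(x-sv,\theta)\,ds .
\]
Then $(p_{-1},p_0)\mapsto\mathcal Kp$ is a compact operator from $L^2(E;\C^{2n})$ to $L^2(M;\C^n)$.
\end{lemma}

\begin{proof}
The product $(\mathcal Kp,\mathcal Kp')$ is an integral over $x,\theta,s,s'$. Substitute $y=x-sv$ and $y'=y+(s-s')v$. For fixed $y$, the variables $(s-s',\theta)$ are polar coordinates for $y'$. Hence $\mathcal K^*\mathcal K$ is an integral operator, whose kernel on the universal cover is bounded by $C|y-y'|^{-1}$ and vanishes for $|y-y'|>L$. By Schur's test, removing the region $|y-y'|<\delta$ changes it by $O(\delta)$ in norm. What remains is Hilbert--Schmidt.
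\end{proof}

\begin{proposition}\label{prop:finite}
An invariant section has only finitely many nonzero modes.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:lip}, $f$ is Lipschitz and $Pf=0$. Its boundary condition reads
\begin{equation}\label{eq:bdry}
f_{-k}=e^{2ik\psi}f_k\quad\text{on }\partial E .
\end{equation}
For $m\geq1$ let $w^\pm=\sum_{k\geq m}f_{\pm k}\zeta^{\pm k}$ and $p^\pm=Pw^\pm$. Lemma \ref{lem:energy} applies to $w^\pm$. Since $Pf=0$, the function $p^\pm$ has only the modes $\pm(m-1)$ and $\pm m$. From \eqref{eq:bdry} and $\tg\cdot\nabla\psi=-\kappa$ we get $\|w^-\|_\partial=\|w^+\|_\partial$ and
\[
\Im\langle f_{-k},D_\tg f_{-k}\rangle=\Im\langle f_k,D_\tg f_k\rangle+2k\kappa|f_k|^2 .
\]
Subtract \eqref{eq:energy} for $w^+$ from \eqref{eq:energy} for $w^-$. The tangential derivatives cancel. Using \eqref{eq:edge} and absorbing the terms $(p^\pm,\Phi w^\pm)$, we find
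\[
\|p^+\|^2+\|p^-\|^2+2\sum_{k\geq m}k\int_{\partial E}\kappa|f_k|^2\leq C\big(\|w^+\|^2+\|w^-\|^2+\|w^+\|_\partial^2\big),
\]
with $C$ independent of $m$. For large $m$ it follows that
\begin{equation}\label{eq:tail}
\|p^+\|^2+m\|w^+\|_\partial^2\leq C\big(\|w^+\|^2+\|w^-\|^2\big).
\end{equation}

Suppose that infinitely many modes are nonzero. After replacing $f$ by $\bar f$ if necessary, there are infinitely many $m$ for which $w^+\neq0$ and $\|w^+\|\geq\|w^-\|$. For these $m$, put $w^{(m)}=\zeta^{-m}w^+/\|w^+\|$. This function has norm one and no negative modes. By \eqref{eq:tail}, $p^{(m)}=Pw^{(m)}$ is bounded in $L^2$ and has only the modes $-1,0$, while $\|w^{(m)}\|_\partial\to0$. Integrating along flights gives
\[
w^{(m)}(x,\theta)=U(x_-,x)\,w^{(m)}(x_-,\theta)+\mathcal Kp^{(m)}(x,\theta).
\]
The first term on the right has norm at most $\sqrt L\,\|w^{(m)}\|_\partial$. By Lemma \ref{lem:compact}, a subsequence of $w^{(m)}$ converges in $L^2(M)$ to some $w$ with $\|w\|=1$. Extend $w$ by zero. For $k\geq1$ and smooth $\xi:\T^2\to\C^n$, integration by parts on $E$ gives
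\[
\big(w^{(m)},P(\zeta^k\xi)\big)=\big((v\cdot\nn)w^{(m)},\zeta^k\xi\big)_\partial\longrightarrow0 .
\]
So $w$ satisfies \eqref{eq:hol} on $\T^2$. This contradicts Proposition \ref{prop:vanish}.
\end{proof}

\subsection{The top mode}
On a closed surface, finite degree is all that can be said. Here the reflection law can be used a second time.

\begin{theorem}\label{thm:rigid}
Let $(A,\Phi)$ be any unitary pair on a dispersing table. Every invariant section agrees almost everywhere with a $C^1$ function $f(x)$ of the position alone, and
\[
df+Af=0,\qquad\Phi f=0 .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:finite}, $f=\sum_{|k|\leq m}f_k\zeta^k$. Suppose that $m\geq1$. Since $|f|^2$ is constant, its coefficient of $\zeta^{2m}$ vanishes:
\[
\langle f_m,f_{-m}\rangle=0\quad\text{on }E.
\]
On the wall, $f_{-m}$ is a unimodular multiple of $f_m$ by \eqref{eq:bdry}. Hence $f_{\pm m}=0$ on $\partial E$. The mode $m+1$ of $Pf=0$ is $\eta_+f_m=0$. Let $w=f_m$, extended by zero and regarded as independent of $\theta$. It is Lipschitz on $\T^2$ and satisfies \eqref{eq:hol}, so $f_m=0$ by Proposition \ref{prop:vanish}. The same argument for $\bar f$ gives $f_{-m}=0$. By induction, $f=f_0$.

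The three modes of $Pf=0$ are now $\eta_\pm f=0$ and $\Phi f=0$. Finally, $df=-Af$ is continuous, so $f$ is $C^1$.
\end{proof}

\begin{corollary}\label{cor:gauge}
Let $(A,\Phi)$ and $(A',\Phi')$ be unitary pairs with transports $U_t$ and $U'_t$. Suppose that a measurable map $k:M\to\mathrm U(n)$ satisfies $k(\phi_tz)U'_t(z)=U_t(z)k(z)$ almost everywhere, for each $t$. Then $k$ depends only on $x$, and
\[
A'=k^{-1}Ak+k^{-1}dk,\qquad\Phi'=k^{-1}\Phi k .
\]
\end{corollary}

\begin{proof}
The map $k$ is an invariant section for the unitary pair $(k\mapsto Ak-kA',\ k\mapsto\Phi k-k\Phi')$ on the space of matrices.
\end{proof}

In particular, the phenomenon of Example \ref{ex:hyperbolic} has no counterpart on a dispersing table.

\section{Ergodicity of rolling billiards}\label{sec:ergodic}

We use Rudolph's theorem \cite{Rud}: a weakly mixing compact group extension of a Bernoulli automorphism is Bernoulli.

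\begin{theorem}\label{thm:ergodic}
Let $\mathcal H$ be a rolling billiard on a dispersing table.
\begin{enumerate}
\item Every first integral in $L^2(N)$ is a limit in $L^2$ of $C^1$ functions of $(x,g)$ which are constant along all admissible curves.
\item $\mathcal H$ is ergodic if and only if it is controllable.
\item If $\mathcal H$ is controllable, and either $G$ is semisimple or $\Phi=0$, then $\Psi_t$ is Bernoulli for every $t\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\in L^2(N)$ satisfy $u\circ\Psi_t=e^{i\lambda t}u$. For an irreducible unitary representation $\pi$ of $G$, put
\[
\hat u_\pi(z)=\int_Gu(z,g)\,\pi(g)\,dg .
\]
By the Peter--Weyl theorem, $u=\sum_\pi(\dim\pi)\operatorname{tr}\big(\pi(g)^{-1}\hat u_\pi\big)$ in $L^2$. By the invariance of Haar measure, each column $f$ of $\hat u_\pi$ is an invariant section for the unitary pair $(d\pi(A),\,d\pi(\Phi)-i\lambda)$. Theorem \ref{thm:rigid} shows that $f=f(x)$ and
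\begin{equation}\label{eq:par}
df+d\pi(A)f=0,\qquad d\pi(\Phi)f=i\lambda f .
\end{equation}
Along an admissible curve we therefore have
\begin{equation}\label{eq:along}
\frac d{dt}\,\pi(g)^{-1}f(x)=i\lambda s(t)\,\pi(g)^{-1}f(x).
\end{equation}
The case $\lambda=0$ proves (1).

Suppose that $H=G$ and $f\neq0$. Since $|f|$ is constant, $f(x_0)\neq0$. If $\lambda=0$, then \eqref{eq:along} shows that $f(x_0)$ is fixed by $\pi(G)$. So $\pi$ is trivial and $f$ is constant, which proves ergodicity.

Conversely, for each $x$ choose $g_x$ such that $(x,g_x)$ can be reached from $(x_0,e)$. The coset $g_xH$ does not depend on the choice, and locally $g_x$ can be chosen continuously. So $(x,g)\mapsto Hg_x^{-1}g$ is a continuous map onto $H\backslash G$. It is constant along admissible curves, and hence along trajectories. If $H\neq G$, it provides a nonconstant continuous first integral. This proves (2).

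For (3), let $f\neq0$ and let $\lambda$ be arbitrary. If $\Phi=0$, then $\lambda=0$ by \eqref{eq:par}. If $G$ is semisimple, then by \eqref{eq:along} the line spanned by $f(x_0)$ is invariant under $\pi(G)$. So $\pi$ is one-dimensional, hence trivial, and again $\lambda=0$. The flow is thus weakly mixing, and so is each $\Psi_t$ with $t\neq0$. Since $\Psi_t$ is a compact group extension of $\phi_t$, the claim follows from (B.5) and Rudolph's theorem.
\end{proof}

\section{The algebra of invariant forms}\label{sec:forms}

In this section $A$ and $\Phi$ are smooth, and forms on $N$ are smooth up to the boundary. Let $\iota:\partial N\to N$ be the inclusion. By \cite[Section 4]{CB}, a form $\omega$ is hybrid-invariant exactly when
\begin{equation}\label{eq:CB}
\mathcal L_\cX\omega=0,\qquad\Delta^*\iota^*\omega=\iota^*\omega,\qquad\Delta^*\iota^*i_\cX\omega=\iota^*i_\cX\omega ,
\end{equation}
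and these forms make up an algebra $\sA$ which is closed under $d$ and $i_\cX$.

Right translations by $G$ commute with the dynamics. Fix a basis of $\mathfrak g$, and let $\xi_1,\dots,\xi_d$ be the vector fields which generate the corresponding right translations. Then $\sA$ is also closed under right translations and under each $i_{\xi_a}$. Define
\[
\alpha=v\cdot dx,\qquad\beta=v^\perp\cdot dx,\qquad\vartheta=g^{-1}dg+g^{-1}(A+\Phi\,\alpha)g ,
\]
and let $\vartheta^1,\dots,\vartheta^d$ be the components of $\vartheta$. Put $\vartheta^0=\alpha$ and $\xi_0=\cX$. The forms $\beta,d\theta,\vartheta^0,\dots,\vartheta^d$ are a coframe, $\vartheta^a(\xi_b)=\delta^a_b$, and $d\alpha=d\theta\wedge\beta$. We call a form \emph{transverse} if it is annihilated by $i_{\xi_0},\dots,i_{\xi_d}$, that is, if it involves only $\beta$ and $d\theta$. A direct check of \eqref{eq:CB} shows that $\alpha\in\sA$.

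\begin{lemma}\label{lem:transverse}
If $\mathcal H$ is controllable, the transverse forms in $\sA$ are spanned by $1$ and $d\alpha$.
\end{lemma}

\begin{proof}
In degrees $0$ and $2$ the coefficient is a continuous first integral, so Theorem \ref{thm:ergodic} applies. Let $\gamma$ be a transverse invariant one-form. On $\Sigma\times G$ it is a combination of $dr$ and $d\varphi$ with bounded coefficients, and it is preserved by the return map. By (B.2) and (B.3), it annihilates the tangent lines to $W^s$ and $W^u$ almost everywhere. So it vanishes on $\Sigma\times G$, and hence on $N$.
\end{proof}

\begin{lemma}\label{lem:oneforms}
Suppose that $\mathcal H$ is controllable, $\mathfrak g$ is simple, and $A$ is not flat. Then every one-form in $\sA$ is a constant multiple of $\alpha$.
\end{lemma}

\begin{proof}
If $\omega\in\sA$ is a one-form, the functions $\omega(\xi_a)$ are constant by Lemma \ref{lem:transverse}. Let $\mathscr B$ be the space of such forms with $\omega(\cX)=0$. We must show that $\mathscr B=0$. Evaluation on $\xi_1,\dots,\xi_d$ defines a $G$-equivariant map $\mathscr B\to\mathfrak g^*$, which is injective by Lemma \ref{lem:transverse}. If $\mathscr B\neq0$, it is an isomorphism, because $\mathfrak g$ is simple. Its inverse is then an invariant principal connection form
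\[
\tilde\vartheta=g^{-1}dg+g^{-1}\tilde Ag,\qquad\tilde\vartheta(\cX)=0 .
\]
Here $\tilde A$ is a smooth $\mathfrak g$-valued one-form on $M$ with $\tilde A(X)=A(v)+\Phi$, and its pullback to $\partial M$ is invariant under $R$.

The curvature of $\tilde\vartheta$ is invariant and transverse. So it equals $c\,d\alpha$ for a constant $c\in\mathfrak g$. By equivariance $c$ is central, and thus $\tilde A$ is flat.

For $x\in\partial E$, transport by $\tilde A$ along $\{x\}\times S^1$ from $\psi$ to $\psi+t$ agrees with transport from $\psi$ to $\psi-t$. Taking $t=\pi$ shows that this circle has trivial holonomy. By flatness, so does every circle $\{x\}\times S^1$. The equation
\[
\partial_\theta k+\tilde A(\partial_\theta)k=0,\qquad k(x,0)=e,
\]
therefore defines a smooth map $k:M\to G$, which is invariant under $R$ on $\partial M$. The form $A'=k^{-1}\tilde Ak+k^{-1}dk$ is flat and vanishes on $\partial_\theta$, so it is the pullback of a flat connection on $E$. Evaluating it on $X$ gives
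\[
Xk+\big(A(v)+\Phi\big)k-kA'(v)=0 .
\]
In a faithful unitary representation, $k$ thus conjugates the transports of $(A,\Phi)$ and $(A',0)$. By Corollary \ref{cor:gauge}, $A$ is gauge equivalent to $A'$ and hence flat, a contradiction.
\end{proof}

\begin{theorem}\label{thm:forms}
Suppose that $\mathcal H$ is controllable, $\mathfrak g$ is simple of dimension $d$, and $A$ is not flat. Then a basis of $\sA$ over $\R$ is
\[
1,\qquad\alpha,\qquad d\alpha\wedge\vartheta^I\quad\big(I\subset\{0,1,\dots,d\}\big),
\]
where $\vartheta^I$ is the wedge product of the $\vartheta^a$ with $a\in I$.
\end{theorem}

\begin{proof}
Each $\vartheta^a$ satisfies the two impact conditions in \eqref{eq:CB}, and these pass to wedge products. The fields $\xi_b$ commute with $\cX$, and the functions $\vartheta^a(\xi_b)$ are constant. So $\mathcal L_\cX\vartheta^a$ is transverse, and its product with $d\alpha$ is zero. Hence the listed forms are invariant.

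Degrees $0$ and $1$ are covered by the two lemmas. Let $\omega\in\sA$ have degree $p\geq2$, and write
\[
\omega=\sum_{|I|=p}c_I\,\vartheta^I+\sum_{|I|=p-1}\gamma_I\wedge\vartheta^I+\sum_{|I|=p-2}e_I\,d\alpha\wedge\vartheta^I ,
\]
with functions $c_I,e_I$ and transverse one-forms $\gamma_I$. If $|J|=p-1$, contraction with all $\xi_a$, $a\in J$, gives the invariant one-form
\[
\pm\gamma_J+\sum_{a\notin J}\pm c_{J\cup\{a\}}\vartheta^a .
\]
By Lemma \ref{lem:oneforms}, $\gamma_J=0$ and $c_{J\cup\{a\}}=0$ for $a\neq0$. Every $I$ with $|I|\geq2$ contains a nonzero index, so the first two sums vanish. If $|J|=p-2$, contraction now gives $\pm e_J\,d\alpha$, and $e_J$ is constant by Lemma \ref{lem:transverse}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The rolling ball}
To include tables that lie in the plane, we use unfolding. Let $\mathcal R=[0,a]\times[0,b]$, and let $\Pi:\R^2/(2a\mathbb Z\times2b\mathbb Z)\to\mathcal R$ be the folding map. A \emph{planar Sinai table} is a compact set $E'\subset\mathcal R$ which contains no corner of $\mathcal R$, and for which $\Pi^{-1}(E')$ is a dispersing table. Example \ref{ex:square} is of this kind. As before, the table is the set of positions available to the center of the ball.

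\begin{theorem}\label{thm:ball}
Let a homogeneous ball of any radius roll on a dispersing table or on a planar Sinai table. For every positive speed and every vertical spin, the flow of its position, direction and orientation is Bernoulli. In particular, every measurable first integral is almost everywhere a function of the speed and the spin.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ball} we may use the pair \eqref{eq:ballpair}. The constant matrices $A_1$ and $A_2$ are nonzero multiples of $\hat e_2$ and $\hat e_1$. The commutators $[A_1,A_2]$ and $[A_j,[A_1,A_2]]$ span $\mathfrak{so}(3)$. So the fields $\partial_j-A_jg$ are bracket generating, and the system is controllable. On a dispersing table, Theorem \ref{thm:ergodic}(3) applies.

On a planar Sinai table we first change gauge. For each side of $\mathcal R$, let $n_j$ be the inward normal and $d_j$ the distance to that side. The intersections of $E'$ with the four sides are disjoint compact sets. Choose cutoffs $\chi_j$ with disjoint supports, equal to one near these sets, and put
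\[
\Gamma=\exp\Big(-\sum_j\chi_jd_jA(n_j)\Big).
\]
The substitution $g=\Gamma(x)\tilde g$ replaces $(A,\Phi)$ by $(\Gamma^{-1}A\Gamma+\Gamma^{-1}d\Gamma,\ \Gamma^{-1}\Phi\Gamma)$. The new one-form vanishes on $n_j$ near the $j$th of these sets. Consequently the pullback of the new pair by $\Pi$ is Lipschitz on $\Pi^{-1}(E')$. It defines a rolling billiard, which is bracket generating over any disk inside one sheet, and hence Bernoulli. The original system is a factor of this one, and factors of Bernoulli systems are Bernoulli \cite{Orn}.
\end{proof}

\subsection{Statistical distribution of the ball}
Clark and Bloch computed limiting distributions for a sleigh and a disk numerically, by sampling the time-one map \cite[Section 8]{CB}. For the ball on the tables above, the answer is exact. Fix a positive speed and a spin. By Theorem \ref{thm:ball}, for almost every initial state and every continuous $u$,
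\[
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}u\big(\Psi_k(x,\theta,g)\big)=\frac1{2\pi\operatorname{area}(E)}\int u\,dx\,d\theta\,dg .
\]
For instance, the material point of the ball that touches the table is uniformly distributed over the sphere, independently of where the ball is. The volume found in \cite{CB} is, up to a constant, the only absolutely continuous invariant measure on each level set.

\subsection{Invariant forms of the ball}

\begin{corollary}
For the ball on a dispersing table, on each level set of the spin and of a positive speed, $\sA$ has dimension $18$. Its dimensions in degrees $0,\dots,6$ are $1,1,1,4,6,4,1$. There is no hybrid-invariant symplectic form on the eight-dimensional phase space, or on any neighborhood of such a level set.
\end{corollary}

\begin{proof}
The curvature $[A_1,A_2]$ is nonzero, so Theorem \ref{thm:forms} applies with $d=3$. A symplectic form in dimension eight has rank at least four on a submanifold of codimension two. But every invariant two-form on the level set is a multiple of $d\alpha$, which has rank two.
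\end{proof}

\section{Conclusion and future work}\label{sec:future}

On a dispersing table, a measurable invariant of the transport can depend only on the configuration (Theorem \ref{thm:rigid}). Ergodicity is therefore equivalent to controllability (Theorem \ref{thm:ergodic}). For the homogeneous ball this strengthens recurrence to the Bernoulli property, with no exceptional radius or spin (Theorem \ref{thm:ball}), and it determines all invariant forms (Theorem \ref{thm:forms}). Some hypothesis on the table is necessary, since the center of the ball is not ergodic in a disk or a rectangle. Three problems are left open.
\begin{itemize}
\item Finite horizon and dispersing walls were used in Sections \ref{sec:reg} and \ref{sec:rigid}. We do not know whether Theorem \ref{thm:rigid} holds for infinite horizon, for the stadium, or for several colliding balls.
\item In \eqref{eq:system} the path drives the group variable but does not depend on it. This fails for an inhomogeneous ball, the vertical disk and the Chaplygin sleigh, and our results do not cover those systems.
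\item The proof of Proposition \ref{prop:finite} is by compactness and gives no rate of mixing.
\end{itemize}

\end{document}
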